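\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\free}[1]{\mathcal{F}(#1)}
\newcommand{\n}[1]{\left\|#1\right\|}
\newcommand{\map}[3]{#1:#2\longrightarrow #3}
\newcommand{\dd}{\:\mathrm{d}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\intr}{int}

\begin{document}
\title[A short proof of the Perneck\'a--Smith theorem]{A short proof of the metric approximation property for Lipschitz-free spaces over certain subsets of $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Perneck\'a and Smith that $\free{M}$ has the metric approximation property, for any norm on $\R^N$, when $M\subseteq\R^N$ is compact and neighbourhoods of $M$ can be mapped into $M$ by almost contractive maps close to the identity. The finite-rank operators come from a single convolution of a finitely-valued map with a Lipschitz kernel. No differentiation or interpolation is involved.
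\end{abstract}

\subjclass[2020]{Primary 46B20, 46B28}
\maketitle

\section{Introduction and main results}\label{s:intro}

Let $M$ be a metric space with a distinguished point $x_0$, and write $\Lip(f)$ for the Lipschitz constant of a map $f$. The real-valued Lipschitz functions on $M$ that vanish at $x_0$, normed by $\Lip(\cdot)$, form a Banach space $\Lip_0(M)$. Sending each $x\in M$ to the functional $\delta(x)$ of evaluation at $x$ embeds $M$ isometrically in $\Lip_0(M)^*$, with $\delta(x_0)=0$. The closed linear span of $\delta(M)$ is the {\em Lipschitz-free space} $\free{M}$; see \cite{gk:03,w:99} for background.

The only further fact that we need about these spaces is linearization. If $X$ is a Banach space and $\map{G}{M}{X}$ is Lipschitz with $G(x_0)=0$, then there is a linear operator $\map{T}{\free{M}}{X}$ such that $T\circ\delta=G$ and $\n{T}\leqslant\Lip(G)$. Indeed, testing against the functions $x^*\circ G$, where $x^*\in X^*$ and $\n{x^*}\leqslant 1$, shows that $\n{\sum a_iG(x_i)}\leqslant\Lip(G)\n{\sum a_i\delta(x_i)}$ for all finite sums.

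A Banach space has the {\em metric approximation property} (MAP) if finite-rank operators of norm at most $1$ approximate its identity operator uniformly on compact sets. Allowing any fixed bound in place of $1$ gives the {\em bounded approximation property} (BAP). Godefroy and Kalton showed that the free space over a finite-dimensional normed space has the MAP \cite[Proposition 5.1]{gk:03}; a recent account is \cite[Theorem 4.4.7]{bl:25}. Over an arbitrary subset of such a space, Lancien and Perneck\'a obtained the BAP \cite{lp:13}. In infinite dimensions even the BAP can fail over a compact convex set, by a result of Godefroy and Ozawa \cite{go:14}.

This note gives a new proof of the following theorem of Perneck\'a and Smith.

\begin{thm}[{\cite[Theorem 1.1]{ps:15}}]\label{thm:MAP}
Let $\n{\cdot}$ be any norm on $\R^N$, $N\geqslant 1$, and let $M\subseteq\R^N$ be compact. Suppose that for each $\xi>0$ one can find $\hat M\subseteq\R^N$ and $\map{\Psi}{\hat M}{M}$ with
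\begin{equation}\label{eq:hyp}
M\subseteq\intr(\hat M),\qquad \Lip(\Psi)\leqslant 1+\xi,\qquad \sup_{x\in\hat M}\n{x-\Psi(x)}\leqslant\xi.
\end{equation}
Then $\free{M}$ has the MAP.
\end{thm}

In \cite{ps:15}, a Lipschitz function is composed with $\Psi$, smoothed by convolution, and then interpolated on a grid of hypercubes to obtain finite rank. Most of the work is caused by the last step. It requires a uniform differentiability estimate, a bound on the derivative of the interpolant in the dual norm, and separate arguments for nearby and distant points. The later theorem of Smith and Talimdjioski on $C^1$-submanifolds \cite{st:22} uses the same scheme.

We keep the composition with $\Psi$ and the convolution, but we discretize {\em before} convolving. Rounding $\delta\circ\Psi$ to finitely many values produces an error that is discontinuous but uniformly small. Convolution with a fixed Lipschitz kernel turns this into an error with small Lipschitz constant, and it keeps the range finite-dimensional. Thus nothing is left to interpolate.

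The idea that convolution repairs a map which is Lipschitz up to a small additive error is not ours. It underlies Begun's proof \cite{b:99} of Bourgain's almost extension theorem \cite{b:87}. The connection between almost extensions from finite subsets and the BAP of free spaces is due to Godefroy \cite{g:15}. Averages of $\delta$ have also been used by Jung \cite{j:26} to construct compact operators between free spaces. Our contribution is to notice that a crude, one-line estimate of Begun's type, which needs no convexity, is enough for Theorem \ref{thm:MAP}. The proof does not use any of these results.

The whole proof of Theorem \ref{thm:MAP} is contained in Sections \ref{s:preparatory} and \ref{s:MAP}. Section \ref{s:ldc-sets}, on which it does not depend, gives a short verification of the hypothesis for the sets considered in \cite{ps:15}, and so recovers both corollaries of that paper.

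\begin{cor}[{\cite[Corollaries 1.2 and 2.4]{ps:15}}]\label{cor:MAP}
If a compact set $M\subseteq\R^N$ is convex or locally downwards closed, then $\free{M}$ has the MAP, whichever norm is placed on $\R^N$.
\end{cor}

Our argument does not settle the question, raised in \cite{ps:15}, of whether the same is true of every subset of $\R^N$.

\section{Locally downwards closed sets}\label{s:ldc-sets}

From now on a norm $\n{\cdot}$ on $\R^N$ is fixed, and $U(x,r)$ and $B(x,r)$ denote its open and closed balls. The next notion comes from \cite[Definition 2.1]{ps:15}.

\begin{defn}
A closed set $M\subseteq\R^N$ is {\em locally downwards closed} if each point of $\R^N$ has an open neighbourhood $U$ for which some vector $u\neq 0$ satisfies
\begin{equation}\label{eq:ldc}
y\in M\cap U,\quad t>0,\quad y-tu\in U \qquad\Longrightarrow\qquad y-tu\in\intr(M).
\end{equation}
\end{defn}

The original proof of the following proposition pushes $M$ outwards, inverts the resulting map and appeals to invariance of domain. It is quicker to push inwards, one ball at a time.

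\begin{prop}[{\cite[Proposition 2.3]{ps:15}}]\label{p:enlarging}
Every compact, locally downwards closed set $M\subseteq\R^N$ satisfies the hypothesis of Theorem \ref{thm:MAP}.
\end{prop}

\begin{proof}
Condition \eqref{eq:ldc} survives shrinking $U$ and normalizing $u$. So we can cover $M$ by balls $U_i=U(x_i,r_i)$, $1\leqslant i\leqslant k$, such that \eqref{eq:ldc} holds for $U(x_i,2r_i)$ and a unit vector $u_i$. Given $t\in(0,1)$, define maps on $\R^N$ by
\[
\Psi_i(y)\;=\;y-t\max\{r_i-\n{y-x_i},0\}\,u_i \qquad\text{and}\qquad \Psi\;=\;\Psi_k\circ\dots\circ\Psi_1.
\]
The map $\Psi_i$ fixes every point outside $U_i$ and, by \eqref{eq:ldc}, sends $M\cap U_i$ into $\intr(M)$. In particular, it sends $\intr(M)$ into itself. As $\Psi_1,\dots,\Psi_k$ are applied in turn, a point $y\in M$ therefore stays fixed until the first $i$ with $y\in U_i$, when it enters $\intr(M)$ and remains there. Hence the open set $\hat M=\Psi^{-1}(\intr(M))$ contains $M$. Since $\Lip(\Psi)\leqslant(1+t)^k$ and $\n{y-\Psi(y)}\leqslant t(r_1+\dots+r_k)$ for all $y$, the restriction of $\Psi$ to $\hat M$ satisfies \eqref{eq:hyp} when $t$ is small enough.
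\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:MAP}]
By Theorem \ref{thm:MAP} and Proposition \ref{p:enlarging}, it remains to check the hypothesis for a convex set $M$ with more than one point. After translating $M$ and passing to its linear span, we have $0\in\intr(M)$. Then $\hat M=(1+t)M$ and $\Psi(x)=x/(1+t)$ satisfy \eqref{eq:hyp} for small $t>0$.
\end{proof}

\section{A preparatory lemma}\label{s:preparatory}

Below, $|K|$ is the Lebesgue measure of $K$, $\n{\cdot}_\infty$ is the supremum norm, and vector-valued integrals are Bochner integrals.

\begin{lem}\label{l:approx}
Let $M\subseteq\R^N$ be compact, let $r,\ep>0$, and put $K=M+B(0,r)$. Let $g$ be a Lipschitz map from $K$ into a Banach space $X$. Then there is a map $F$ from $M$ into a finite-dimensional subspace of $X$ such that
\[
\Lip(F)\;\leqslant\;\Lip(g)+\ep \qquad\text{and}\qquad \n{F(x)-g(x)}\;\leqslant\; r\Lip(g)+\ep \quad (x\in M).
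\]
\end{lem}

\begin{proof}
Let $\eta(u)=c\max\{r-\n{u},0\}$, where $c>0$ is chosen so that $\int_{\R^N}\eta=1$. For bounded and integrable $\map{h}{K}{X}$, define $\map{Sh}{M}{X}$ by
\[
Sh(x)\;=\;\int_{B(0,r)}\eta(u)\,h(x+u)\dd u\;=\;\int_K\eta(z-x)\,h(z)\dd z.
\]
The first integral is an average of translates of $h$ by vectors of norm at most $r$, so
\begin{equation}\label{eq:Sg}
\Lip(Sg)\;\leqslant\;\Lip(g) \qquad\text{and}\qquad \n{Sg(x)-g(x)}\;\leqslant\; r\Lip(g) \quad (x\in M).
\end{equation}
As $\eta$ has integral $1$ and is $c$-Lipschitz, the first and second integrals give, respectively,
\begin{equation}\label{eq:Sh}
\n{Sh}_\infty\;\leqslant\;\n{h}_\infty \qquad\text{and}\qquad \Lip(Sh)\;\leqslant\; c\,|K|\n{h}_\infty.
\end{equation}

Cover the compact set $g(K)$ by balls of radius $\ep/(1+c|K|)$ with centres $v_1,\dots,v_m$. For $z\in K$, let $s(z)$ be the centre of the first of these balls to contain $g(z)$. Then $s$ is a simple Borel function and $\n{s-g}_\infty\leqslant\ep/(1+c|K|)$. The map $F=Ss$ takes its values in the span of $v_1,\dots,v_m$. Since $F=Sg+S(s-g)$, both estimates follow from \eqref{eq:Sg} and from \eqref{eq:Sh} with $h=s-g$.
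\end{proof}

\section{The proof of Theorem \ref{thm:MAP}}\label{s:MAP}

\begin{proof}[Proof of Theorem \ref{thm:MAP}]
Let $\xi\in(0,1)$ and take $\hat M$ and $\Psi$ as in \eqref{eq:hyp}. By compactness, there is $r\in(0,\xi)$ such that $K=M+B(0,r)\subseteq\hat M$. Define $\map{g}{K}{\free{M}}$ by $g(z)=\delta(\Psi(z))$. Because $\delta$ is an isometry, $\Lip(g)\leqslant 1+\xi$ and $\n{g(x)-\delta(x)}\leqslant\xi$ for $x\in M$. Lemma \ref{l:approx}, with $\ep=\xi$, provides a map $F_\xi$ from $M$ into a finite-dimensional subspace $E_\xi$ of $\free{M}$ such that
\begin{equation}\label{eq:F}
\Lip(F_\xi)\;\leqslant\;1+2\xi \qquad\text{and}\qquad \n{F_\xi(x)-\delta(x)}\;\leqslant\;4\xi \quad (x\in M).
\end{equation}
By linearization, there is an operator $\map{T_\xi}{\free{M}}{E_\xi}$ with $\n{T_\xi}\leqslant 1$ and
\[
T_\xi\delta(x)\;=\;\frac{F_\xi(x)-F_\xi(x_0)}{1+2\xi} \qquad (x\in M).
\]
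By \eqref{eq:F}, $T_\xi\delta(x)\to\delta(x)-\delta(x_0)=\delta(x)$ as $\xi\to 0$. The finite-rank contractions $T_\xi$ thus converge pointwise to the identity on the span of $\delta(M)$. This span is dense and the $T_\xi$ are equicontinuous, so they converge to the identity uniformly on compact subsets of $\free{M}$. Hence $\free{M}$ has the MAP.
\end{proof}

\end{document}
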